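\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\pos}{pos}

\begin{document}
\title{Tame Schubert problems are real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schubert problem on a manifold of flags in $\C^n$ is tame when its reference
flags form a representation of a Dynkin or Euclidean quiver. We show that such
a problem can have all of its solutions real, and even rational, however many
steps the unknown flag has. Its degree is a multinomial coefficient. For every
flag variety $G/P$ we also show that each orbit of pairs of solutions is a
rational variety, which gives further fully real problems in all Lie types.
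\end{abstract}

\maketitle

An enumerative problem is \emph{fully real} if some real instance has its full
number of solutions, all distinct and real. Whether Schubert problems have this
property is a question of Fulton~\cite{Fulton}. Sottile~\cite{So99} answered it
for special conditions on Grassmannians, and Vakil~\cite{Vakil} for all
conditions on Grassmannians. The Shapiro conjecture, proved in~\cite{EG,MTV},
supplies explicit instances. On other flag manifolds the published results
restrict the conditions: for example, to five conditions of which three are
special~\cite{So97}, or to conditions of codimension one~\cite{So00}.

The problem one would like to solve is that of arbitrary conditions on an
arbitrary flag manifold. \emph{We do not solve it.} We prove two partial
results, neither of which uses a degeneration. Theorem~\ref{thm:tame} restricts
only the number of subspaces in the reference flags. The unknown flag, the
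dimension $n$, and the codimensions of the conditions are arbitrary.
Theorem~\ref{thm:pairs} applies to every Schubert problem in every Lie type, but
controls only two solutions at a time.

The model for Theorem~\ref{thm:tame} is Derksen's problem on four subspaces of
half the ambient dimension~\cite{Vakil}, with its version for
flags~\cite{SY}. The passage from tuples of flags to quivers is standard;
see~\cite{MWZ}. The appearance of symmetric groups agrees with Lusztig's
description of the canonical basis of an affine quiver~\cite{Lusztig}, which is
the closest earlier result. Pairs of solutions were studied on Grassmannians by
Sottile and White~\cite{SW}, and Theorem~\ref{thm:pairs} combines their point of
view with the decomposition of Deodhar~\cite{Deodhar} and Curtis~\cite{Curtis}.

\section*{Tame Schubert conditions}

Let $X$ be the manifold of flags $E_1\subset\cdots\subset E_l=\C^n$ with given
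dimensions. Let $F_\bullet$ be a flag of $r$ proper nonzero subspaces.
Prescribing all the numbers $\dim E_a\cap F_j$ defines an orbit in $X$ of the
stabilizer of $F_\bullet$. Its closure is a Schubert variety, which we say
\emph{uses $r$ subspaces}. Every Schubert variety arises in this way.

A \emph{Schubert problem} is a list of $s$ such conditions whose codimensions
have sum $\dim X$. An \emph{instance} is a choice of the reference flags
$F^1_\bullet,\ldots,F^s_\bullet$. By Kleiman's theorem~\cite{Kleiman}, the
Schubert varieties of a general instance meet transversally in a fixed number
$c$ of points, all lying in the dense orbits. We assume throughout that $c>0$.

Suppose that the $i$th condition uses $r_i$ subspaces. We call the problem
\emph{tame} if
\[
  \sum_{i=1}^s \frac{r_i}{r_i+1}\ \leq\ 2 .
\]
For $s\geq3$, this says that up to order $(r_1,\ldots,r_s)$ is bounded by one of
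\[
  (1,1,r),\quad (1,2,5),\quad (1,3,3),\quad (2,2,2),\quad (1,1,1,1).
\]

\begin{thm}\label{thm:tame}
For a tame Schubert problem, the instances defined over $\Q$ whose $c$ solutions
are transverse and defined over $\Q$ are Zariski dense. In particular, the
problem is fully real. Moreover, there are integers $k=k_1+\cdots+k_h$ such that
\[
  c\ =\ \frac{k!}{k_1!\cdots k_h!},
\]
and the Galois group is the image of $S_k$ in its action on ordered set
partitions with blocks of sizes $k_1,\ldots,k_h$.
\end{thm}

Let $Q$ be the star-shaped quiver with arms of lengths $r_1,\ldots,r_s$ and all
arrows directed to the center. Tameness means that $Q$ is Dynkin or Euclidean.
Write $\Rep(\alpha)$ for the space of representations of $Q$ with dimension
vector $\alpha$, on which a product $GL(\alpha)$ of general linear groups acts.
An instance gives a representation $M$ with injective maps, and every general
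representation of the same dimension vector $\alpha$ comes from an instance.

The \emph{type} of a chain of subrepresentations
$0=N_0\subseteq N_1\subseteq\cdots\subseteq N_l=N$ is its list of dimension
vectors. Let $\Fl_\mu(N)$ be the variety of chains of type $\mu$ in $N$. A flag
$E_\bullet$ gives the chain in $M$ with terms $(E_a;\,E_a\cap F^i_j)$, and the
Schubert conditions prescribe its type $\nu$. Conversely, the central flag of
any chain of type $\nu$ lies in all $s$ Schubert varieties. Hence, for general
$M$, the solutions are the points of $\Fl_\nu(M)$.

Let $Y_\mu$ be the variety of representations together with a chain of type
$\mu$. Fix a chain of graded subspaces of type $\mu$, with stabilizer $P_\mu$,
and let $L_\mu$ be the linear space of representations preserving it. If $\beta$
is the total dimension vector, then
\begin{equation}\label{eq:Y}
  Y_\mu\ =\ GL(\beta)\times^{P_\mu}L_\mu .
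\end{equation}
Thus $Y_\mu$ is irreducible.

We need the following classical facts. The first part is Gabriel's theorem. The
second comes from the classification in~\cite{DR} and Kac's canonical
decomposition~\cite{Kac}.

\begin{prop}\label{prop:quiver}
\mbox{ }
\begin{enumerate}
\item If $Q$ is Dynkin, then each $\Rep(\alpha)$ has a dense orbit.
\item Let $Q$ be Euclidean, with null root $\delta$. There is a family of
pairwise nonisomorphic simple regular representations $S_t$ of dimension
$\delta$, defined over $\Q$ and parametrized by a dense open set
$U\subset{\mathbb A}^1$, whose orbits fill a dense subset of $\Rep(\delta)$.
Every proper subrepresentation of $S_t$ is preprojective, and there are finitely
many isomorphism classes of preprojective representations of each dimension.
For each $\alpha$ there are $k\geq0$ and a representation $R$, defined over $\Q$
and having a dense orbit, such that the general point of $\Rep(\alpha)$ is
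isomorphic to
\begin{equation}\label{eq:M}
  M(t)\ =\ R\oplus S_{t_1}\oplus\cdots\oplus S_{t_k}
\end{equation}
with $t_1,\ldots,t_k\in U$ distinct.
\end{enumerate}
\end{prop}

\noindent{\bf Proof of Theorem~\ref{thm:tame}.}
We include the Dynkin case in~(\ref{eq:M}) by taking $k=0$.
\medskip

\noindent{\bf Claim 1}: If the orbit of $N$ is dense in the image of $Y_\mu$,
then $\Fl_\mu(N)$ is irreducible.

The preimage of that orbit is open in $Y_\mu$, hence irreducible, and it equals
$GL(\beta)\times^{\Aut N}\Fl_\mu(N)$. So $\Aut N$ permutes the components of
$\Fl_\mu(N)$ transitively. But $\Aut N$ is connected, being open in the vector
space of endomorphisms of $N$.
\medskip

\noindent{\bf Claim 2}: If $\Fl_\mu(S_t)$ is finite and nonempty for general
$t$, then it is a single point for general $t$.

The hypothesis says that $Y_\mu\to\Rep(\delta)$ is dominant and generically
finite. Let $\mu'$ be the type obtained by cutting $\mu$ off at its last proper
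term. Restriction to that term is a linear surjection $L_\mu\to L_{\mu'}$. A
general point of $L_\mu$ is isomorphic to some $S_t$, so a general point of
$L_{\mu'}$ is preprojective. As only finitely many isomorphism classes are
available, one class $N$ is dense in $L_{\mu'}$. By Claim~1, $\Fl_{\mu'}(N)$ is
irreducible.

The points of $Y_\mu$ whose last proper term is not isomorphic to $N$ lie in a
proper closed invariant subset, and this cannot dominate $\Rep(\delta)$. For
general $t$, every chain of type $\mu$ in $S_t$ is therefore obtained from a
chain in $N$ and an injection $N\to S_t$. The injections form an open subset of
a vector space. Thus $\Fl_\mu(S_t)$ is the image of an irreducible variety.
Since it is finite, it is a point.
\medskip

There are finitely many types with $l$ terms and total dimension $\delta$.
Shrink $U$ so that for each of them $\Fl_\mu(S_t)$ is empty for all $t\in U$, a
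point for all $t\in U$, or infinite for all $t\in U$.

Now let $M(t)$ be general. The connected group $\Aut M(t)$ fixes every point of
the finite set $\Fl_\nu(M(t))$. It contains the torus that scales the $k+1$
summands in~(\ref{eq:M}) independently. Hence every chain of type $\nu$ is a
direct sum of chains in these summands:
\begin{equation}\label{eq:split}
  \Fl_\nu(M(t))\ =\coprod_{\mu_0+\cdots+\mu_k=\nu}
  \Fl_{\mu_0}(R)\times\Fl_{\mu_1}(S_{t_1})\times\cdots\times
  \Fl_{\mu_k}(S_{t_k}).
\end{equation}
In a nonempty product all factors are finite, so each is a point by the two
claims. The solutions are thus indexed by the set $\Sigma$ of those
$(\mu_0;\mu_1,\ldots,\mu_k)$ whose product is nonempty. This set does not depend
on $t$.

If all $t_i$ are rational, each of these points is the only complex point of a
variety over $\Q$, and so is defined over $\Q$. The translates of such $M(t)$ by
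rational points of $GL(\alpha)$ are Zariski dense in $\Rep(\alpha)$. Together
with Kleiman's theorem, this proves the first assertion.

The group $S_k$ acts on $\Sigma$ by permuting $\mu_1,\ldots,\mu_k$. The
decomposition~(\ref{eq:M}) is unique up to reordering and automorphisms, and
automorphisms fix every solution. So each solution of a general instance
determines an $S_k$-orbit in $\Sigma$. Distinct orbits would give disjoint
constructible subsets of $Y_\nu$, each dominating $\Rep(\alpha)$. This is
impossible, as $Y_\nu$ is irreducible and has the same dimension as
$\Rep(\alpha)$. Hence $\Sigma$ is one orbit. The formula for $c$ follows, with
$k_1,\ldots,k_h$ the multiplicities of the distinct types among
$\mu_1,\ldots,\mu_k$.

For the generic instance, the Galois group acts on the
solutions~(\ref{eq:split}) through its action on the summands $S_{t_i}$, so it
lies in the image of $S_k$. Any permutation of the $t_i$ is realized by a path
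of distinct points of $U$, which closes to a loop of instances because
$GL(\alpha)$ is connected. Thus the whole image occurs. \qed
\medskip

\noindent{\bf Remark.}
Tameness enters through Proposition~\ref{prop:quiver}. For a wild quiver the
general representation is often indecomposable and has subrepresentations with
moduli. Then the argument gives no information.

\section*{Pairs of solutions}

Let $G$ be a semisimple group split over $\Q$, with Weyl group $W$ and standard
Borel and parabolic subgroups $B\subset P$. Put $X=G/P$ and ${\mathcal B}=G/B$.
For $b\in{\mathcal B}$, let $X^\circ_w(b)$ be the Schubert cell of type $w$.
Given a Schubert problem $w_1,\ldots,w_s$ on $X$, set
\[
  I_2\ =\ \{(x,x',b_1,\ldots,b_s)\in X^2\times{\mathcal B}^s\mid
  x,x'\in X^\circ_{w_i}(b_i)\text{ for all }i\}.
\]
The \emph{arithmetic} Galois group is that of the generic instance over
$\Q({\mathcal B}^s)$, and the \emph{geometric} group is that over
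$\C({\mathcal B}^s)$. The orbits of the geometric group on ordered pairs of
solutions correspond to the complex irreducible components of $I_2$ that
dominate ${\mathcal B}^s$.

\begin{thm}\label{thm:pairs}
Every complex irreducible component of $I_2$ is defined over $\Q$ and is
birational over $\Q$ to an affine space.
\end{thm}

\noindent{\bf Proof.}
Call a variety over $\Q$ \emph{good} if it is a finite disjoint union of locally
closed subvarieties, each irreducible and birational over $\Q$ to an affine
space. Write $\pos(b,b')\in W$ for relative position. For rational points
$e,e'\in{\mathcal B}$, let
\[
  Z(u,y)\ =\ \{b\in{\mathcal B}\mid \pos(e,b)=u,\ \pos(e',b)=y\}.
\]

\noindent{\bf Claim}: $Z(u,y)$ is good.

This is the argument of Deodhar and Curtis, which we recall in order to keep
track of the ground field. For $u=1$ the set has at most one point. Otherwise
write $u=u_1\sigma$ with $\sigma$ simple and $\ell(u)=\ell(u_1)+1$. Each $b$ in
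position $u$ to $e$ has a unique predecessor $\tilde b$, with
$\pos(e,\tilde b)=u_1$ and $\pos(\tilde b,b)=\sigma$. The points with a given
predecessor $\tilde b$ form the line of type $\sigma$ through $\tilde b$, less
$\tilde b$ itself. These lines form a Zariski locally trivial
${\mathbb P}^1$-bundle over $\Q$.

Let $\tilde b\in Z(u_1,z)$. If $z\sigma>z$, all other points of the line have
position $z\sigma$ to $e'$. If $z\sigma<z$, exactly one has position $z\sigma$
and the rest have position $z$; the exceptional point gives a section defined
over $\Q$. Thus $Z(u,y)$ is a disjoint union of sections,
${\mathbb A}^1$-bundles, and ${\mathbb G}_m$-bundles over the varieties
$Z(u_1,z)$. The claim follows by induction.
\medskip

Let $C$ be a component of $I_2$. It is $G$-stable, and a dense open subset of it
lies over a single $G$-orbit $O\subset X^2$. This orbit contains a rational
point $(x_0,x_0')=(P,vP)$ with $v\in W$. Choose $v$ so that the Bruhat cell of
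$vP$ is dense in the $P$-orbit of $vP$. Let $U^-$ be the unipotent radical of
the parabolic opposite to $P$, and let $U_v\subset B$ be the unipotent group
acting simply transitively on that cell. Then $A=U^-\times U_v$ is an affine
space, and
\[
  (g,g')\ \longmapsto\ gg'\cdot(x_0,x_0')
\]
is an open embedding $A\to O$ over $\Q$. Translation by $gg'$ identifies the
part of $I_2$ over its image with $A\times Z_1\times\cdots\times Z_s$, where
\[
  Z_i\ =\ \{b\in{\mathcal B}\mid x_0,x'_0\in X^\circ_{w_i}(b)\}.
\]
Taking $e=B$ and $e'=vB$ shows that each $Z_i$ is a disjoint union of sets
$Z(u,y)$. Hence $A\times Z_1\times\cdots\times Z_s$ is good. The component $C$
is the closure of one of its components, and so of one of its pieces. \qed

\section*{Consequences}

The rational points of each component in Theorem~\ref{thm:pairs} are Zariski
dense. A dominant component therefore has rational points over any dense open
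set of instances. This gives the following for all Lie types.

\begin{cor}\label{cor:two}
The arithmetic and geometric Galois groups of a Schubert problem on $G/P$ have
the same orbits on ordered pairs of solutions. If $c\geq2$, then a Zariski dense
set of transverse rational instances has at least two rational solutions.
\end{cor}

When two solutions determine the others, we obtain full reality.

\begin{cor}\label{cor:base}
Suppose that some ordered pair of solutions has trivial stabilizer in the
arithmetic Galois group. Then a Zariski dense set of rational instances has all
solutions rational, and the problem is fully real. This holds in each of the
following cases.
\begin{enumerate}
\item $c\leq3$.
\item $c=4$ and the geometric Galois group is imprimitive.
\item The geometric Galois group acts regularly; for instance, it is abelian.
\end{enumerate}
\end{cor}

\noindent{\bf Proof.}
The function field of the component of $I_2$ containing the pair is the
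splitting field of the generic instance. All solutions are therefore rational
over a general rational point of this component.

Case (1) is clear. In case (2), a system of blocks is a union of orbits on
pairs, so the arithmetic group preserves it by Corollary~\ref{cor:two}. Two
points from different blocks then have trivial stabilizer. In case (3), every
orbit on pairs has $c$ elements, for the geometric group and hence for the
arithmetic group. So the stabilizer of one solution fixes all of them. \qed
\medskip

The last case applies to isotropic reference flags without moduli.

\begin{cor}
Let $G$ be a split symplectic or special orthogonal group. Suppose that the
$i$th condition of a Schubert problem on $G/P$ depends only on the image of
$b_i$ in $G/P_i$, and that $G$ has a dense orbit in
$G/P_1\times\cdots\times G/P_s$. Then the problem is fully real.
\end{cor}

\noindent{\bf Proof.}
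Let $H$ be the stabilizer of a point of the dense orbit. The incidence variety
of solutions and instances is irreducible. Over the dense orbit it is
$G\times^H\Omega$, where $\Omega$ is the finite set of solutions. Hence the
geometric Galois group is a transitive quotient of $H/H^\circ$.

The endomorphisms preserving all the isotropic reference subspaces and their
annihilators form an algebra, on which taking adjoints is an involution. The
stabilizer in the full isometry group is the unitary group of this algebra.
Modulo its unipotent radical, it is a product of general linear, symplectic, and
orthogonal groups. Its component group is thus abelian, and it contains
$H/H^\circ$. Now apply Corollary~\ref{cor:base}~(3). \qed

\end{document}
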